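\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\FO}{\mathrm{FO}^2}
\newcommand{\rr}{{\triangleright}}
\newcommand{\rl}{{\triangleleft}}
\newcommand{\suc}{\mathrm{Suc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sucord}{\operatorname{ord}_{\mathrm S}}

\title[The Structure Theorem by Quantifier Elimination]
{The Structure Theorem for $\FO$ on Words\\ by Quantifier Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The structure theorem of Weis and Immerman describes, in terms of rankers,
when two words satisfy the same two-variable sentences with quantifier depth
$n$ and $m$ quantifier blocks. We give a short proof with the exact values of
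both parameters. It uses no games and no algebra: rankers are treated as
constants, and a quantifier is removed by comparing the lower bounds on its
variable with the upper bounds.

We then deduce that the alternation hierarchy is strict, with and without
successor. The published structure theorem for the successor case needs a
correction, and the same elimination proves a corrected form.
\end{abstract}

\maketitle

\section{Introduction}

What a two-variable first-order sentence can say about a word is governed by
a few distinguished positions. These are named by \emph{rankers}, the turtle
programs of Schwentick, Th\'erien and Vollmer \cite{STV01}. For instance,
$\rl_a\rr_b$ names the first $b$ after the last $a$. Weis and Immerman
\cite[Theorem~4.5]{WI09} determined exactly which facts about rankers can be
expressed with quantifier depth $n$ and $m$ blocks of quantifiers. They used
this structure theorem to show that the alternation hierarchy of $\FO[<]$ is
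strict, answering a question from \cite{EVW02}.

In this paper we prove the structure theorem (Theorem~\ref{thm:structure}) by
quantifier elimination. One example shows the method. For rankers $r,r',t$,
the formula
\[
  \exists y\,\bigl(Q_a(y)\land r<y\land r'<y\land y<t\land y<x\bigr)
\]
holds just when $r\rr_a$ and $r'\rr_a$ are defined and lie to the left of
both $t$ and $x$. The quantifier has disappeared, and two rankers have grown
by one step. A lower bound always grows by $\rr$, and an upper bound by
$\rl$. Only negation exchanges the two kinds of bound, which is why changes
of direction count quantifier alternations.

The proof in \cite{WI09} uses Ehrenfeucht--Fra\"iss\'e games. After a series
of game lemmas, it characterizes the winning positions of an asymmetric game
on pebbled words by six conditions, one of which has four parts. It treats
five cases for one player and three for the other. Here one implication is
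read off from an explicit formula, and the other is the elimination step
above. There is no invariant on pebble positions to maintain, and no need to
know that the number of inequivalent formulas is finite.

Kufleitner and Weil \cite{KW12a,KW12b} take the structure theorem as the
starting point of their work on decidability of the levels. The algebraic
descriptions of the levels in \cite{S11,KS12,KL13} do not fix the quantifier
depth. The work closest to ours in method is that of Pandya and Shah
\cite{PS14}, who translate unary temporal logic directly into a logic of
rankers by locating the first and last position satisfying each subformula.
Their aim is an effective translation for the whole logic, rather than an
exact description of its levels.

Several ingredients are borrowed. The witness in our elimination step, the
rightmost of the rankers $r\rr_a$, is Delilah's reply in \cite{WI09}. Pairing
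lower with upper bounds is the classical Fourier--Motzkin procedure, and
splitting on the order of the two variables is from \cite{EVW02}. Recursive
formulas that compare a position with a ranker appear in \cite{DKL10}, and
alternation is measured by nested negations in \cite{FKL17}. Our contribution
is to combine these into one short induction that loses neither depth nor
alternation.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:structure}
contains the entire proof of the structure theorem. The remaining sections
are applications. Section~\ref{sec:hierarchy} derives the hierarchy theorem.
Section~\ref{sec:suc} treats successor, where we give a counterexample to
Theorems~5.4 and~5.5 of \cite{WI09} as printed, repair them, and recover the
hierarchy. None of our proofs relies on a cited result.

\section{Background and Definitions}\label{sec:background}

A word $w$ over a finite alphabet $A$ is a structure on $\{1,\dots,|w|\}$ with
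the order $<$ and a predicate $Q_a$ for each $a\in A$. Formulas use only the
variables $x$ and $y$. A formula is in $\FO_{m,n}$ if, once negations are
pushed to the atoms, each branch of its parse tree carries at most $n$
quantifiers, forming at most $m$ blocks of equal quantifiers. We put
$\FO_m=\bigcup_n\FO_{m,n}$, and write $u\equiv^2_{m,n}v$ if $u$ and $v$ satisfy
the same $\FO_{m,n}$ sentences.

For $m\ge1$ and $n\ge0$, the classes $\Sigma_{m,n}$ are generated by three
rules.
\begin{enumerate}[(S1)]
\item $\Sigma_{m,n}$ contains the quantifier-free formulas, including $\top$
  and $\bot$, and is closed under $\land$ and $\lor$.
\item If $m\ge2$ and $\psi\in\Sigma_{m-1,n}$, then $\neg\psi\in\Sigma_{m,n}$.
\item If $n\ge1$ and $\psi\in\Sigma_{m,n-1}$, then
  $\exists x\,\psi,\ \exists y\,\psi\in\Sigma_{m,n}$.
\end{enumerate}
Up to De Morgan's laws, these are the $\FO_{m,n}$ formulas in which every
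branch with $m$ blocks begins with $\exists$. Each outermost quantified
subformula of an $\FO_{m,n}$ sentence is therefore a $\Sigma_{m,n}$ sentence or
the negation of one. So $u\equiv^2_{m,n}v$ if and only if $u$ and $v$ satisfy
the same $\Sigma_{m,n}$ sentences.

A \emph{literal} is an atomic formula or its negation. A \emph{positive
combination} is formed with $\land,\lor,\top,\bot$. The symbol $\prec$ stands
for either $<$ or $\le$, and $\ord(i,j)$ is the sign of $i-j$.

\section{Structure Theorem for $\FO[<]$}\label{sec:structure}

We define rankers and the bounds that they place on a variable. We then
translate bounds into formulas, and formulas back into bounds.

\begin{defi}[ranker]
The instruction $\rr_a$ moves to the nearest $a$ strictly to the right, and
$\rl_a$ to the nearest $a$ strictly to the left. A \emph{ranker} $r$ is a
nonempty sequence of instructions. On a word $w$ it is run from $0$ if it
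begins with $\rr$, and from $|w|+1$ otherwise. Its final position is $r(w)$,
which is undefined if some instruction fails. A \emph{block} is a maximal run
of instructions with the same direction. The set of rankers with at most $m$
blocks and length at most $n$ is $R^\star_{m,n}$.
\end{defi}

\begin{defi}[bound]\label{def:bound}
Let
\begin{align*}
  L_{m,n}&=R^\star_{m-1,n}\cup\{r\in R^\star_{m,n}\mid r\text{ ends with }\rr\},\\
  U_{m,n}&=R^\star_{m-1,n}\cup\{r\in R^\star_{m,n}\mid r\text{ ends with }\rl\}.
\end{align*}
An \emph{$(m,n)$-bound} on a variable $z$ is a \emph{lower bound} $r\prec z$
with $r\in L_{m,n}$, or an \emph{upper bound} $z\prec r$ with $r\in U_{m,n}$.
On a word $w$ where $r$ is defined, we read $r$ as the constant $r(w)$.
\end{defi}

Counting blocks gives, for every ranker $r$,
\begin{equation}\label{eq:extend}
  r\in L_{m,n-1}\iff r\rr_a\in R^\star_{m,n},\qquad
  r\in U_{m,n-1}\iff r\rl_a\in R^\star_{m,n}.
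\end{equation}

\begin{lem}[expressing rankers and bounds]\label{lem:express}
Let $r\in R^\star_{m,n}$.
\begin{enumerate}[\upshape(1)]
\item There is a formula $\theta_r(y)\in\Sigma_{m,n-1}$ with the following
  property on each word where the proper prefixes of $r$ are defined. The
  ranker $r$ is defined iff $\theta_r$ has a solution. It is then the least
  solution if $r$ ends with $\rr$, and the greatest if $r$ ends with $\rl$.
\item Each $(m,n)$-bound $\beta$ with ranker $r$ is equivalent, wherever $r$
  is defined, to a formula $[\beta]\in\Sigma_{m,n}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the length of $r$. By symmetry let $r=s\rr_a$, and put
\[
  \theta_r(y)=Q_a(y)\land[s<y],\qquad
  [r\prec x]=\exists y\,(\theta_r(y)\land y\prec x),
\]
omitting $[s<y]$ if $s$ is empty. Otherwise $s<y$ is an $(m,n-1)$-bound by
\eqref{eq:extend}, so both formulas lie in the stated classes. If $r$ occurs
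in an upper $(m,n)$-bound, then $r\in R^\star_{m-1,n}$. By (S2) we may then
take $[x<r]=\neg[r\le x]$ and $[x\le r]=\neg[r<x]$. For bounds on $y$,
exchange the variables.
\end{proof}

\begin{thm}[structure of {$\FO_{m,n}[<]$}; Weis and Immerman]
\label{thm:structure}
For words $u,v$ and integers $m,n\ge1$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The same rankers of $R^\star_{m,n}$ are defined on $u$ and on $v$, and
  $\ord(r(u),t(u))=\ord(r(v),t(v))$ for all defined $r,t$ such that
  $r\in R^\star_{m,n}$ and
  \begin{itemize}
  \item $t\in R^\star_{m-1,n-1}$, or
  \item $t\in R^\star_{m,n-1}$, and $r$ and $t$ end with opposite directions.
  \end{itemize}
\item $u\equiv^2_{m,n}v$.
\end{enumerate}
\end{thm}

The case $m=n$ is the structure theorem for quantifier depth alone
\cite[Theorem~3.8]{WI09}.\footnote{In \cite{WI09} the definedness condition is
printed for rankers of length exactly $n$, but is meant to include the shorter
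ones, as in the restatement in \cite{KW12a}. The words $\varepsilon$ and $a$,
with $n=2$, show that it must.}

Write $u\sim_{m,n}v$ for condition (i). It is preserved when $m$ or $n$
decreases. Call the pairs $(r,t)$ that it compares \emph{$(m,n)$-pairs}. They
are the pairs with $r\in R^\star_{m,n}$ such that
\begin{equation}\label{eq:pairs}
  r\text{ ends with }\rr\text{ and }t\in U_{m,n-1},\quad\text{or}\quad
  r\text{ ends with }\rl\text{ and }t\in L_{m,n-1}.
\end{equation}
A member of $L_{m,n-1}$ ends with $\rr$ or lies in $R^\star_{m-1,n-1}$. Hence
\begin{equation}\label{eq:LU}
  s\in L_{m,n-1},\ t\in U_{m,n-1}\quad\Longrightarrow\quad
  (s,t)\text{ or }(t,s)\text{ is an $(m,n)$-pair}.
\end{equation}

\begin{proof}[Proof of {\upshape(ii)} $\Rightarrow$ {\upshape(i)}]
If $r\in R^\star_{m,n}$ were a shortest ranker defined on just one of the
words, then $\exists y\,\theta_r(y)$ would distinguish them. Now let $(r,t)$ be
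an $(m,n)$-pair, where by symmetry $r$ ends with $\rr$. On every word where
both rankers are defined,
\begin{equation}\label{eq:compare}
  r\prec t\iff\exists y\,(\theta_r(y)\land[y\prec t]).
\end{equation}
The right side is in $\Sigma_{m,n}$, so $u$ and $v$ agree on $r<t$ and on
$r\le t$.
\end{proof}

The converse is the case of sentences in the next theorem: a positive
combination without variables is built from $\top$ and $\bot$ alone, and has
the same value on both words.

\begin{thm}[quantifier elimination]\label{thm:qe}
Let $u\sim_{m,n}v$ and $\varphi\in\Sigma_{m,n}$. There is a single positive
combination of literals and $(m,n)$-bounds that is equivalent to $\varphi$ on
both $u$ and $v$. It mentions only free variables of $\varphi$, and only
rankers defined on both words.
\end{thm}

\begin{proof}
We use induction on the construction of $\varphi$. Rule (S1) is immediate. So
is (S2), by De Morgan's laws, because the negation of an $(m-1,n)$-bound is an
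$(m,n)$-bound.

For (S3), say $\varphi=\exists y\,\psi$. Apply the inductive hypothesis to
$\psi$ and pass to disjunctive normal form. Split each disjunct according to
the letter at $y$ and, if $x$ is free in $\varphi$, according to whether
$y<x$, $y=x$ or $y>x$. This decides all literals involving $y$. Distribute
$\exists y$ over the disjunction and pull out the conjuncts without $y$. If
$y=x$, substitution removes the quantifier. The case $y>x$ is the mirror image
of $y<x$. What remains is a formula
\begin{equation}\label{eq:primitive}
  \exists y\,\Bigl(Q_a(y)\land\bigwedge_i r_i\prec_i y
     \land\bigwedge_j y\prec'_j t_j\Bigr),
\end{equation}
where each $r_i$ is in $L_{m,n-1}$, and each $t_j$ is in $U_{m,n-1}$ or is the
variable $x$.

The first $a$ satisfying $r_i\prec_i y$ is named by a ranker. This is $r_i$
itself if $\prec_i$ is $\le$ and the last instruction of $r_i$ has the letter
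$a$, and it is $r_i\rr_a$ otherwise. Let $S$ consist of these rankers and
$\rr_a$. By \eqref{eq:extend}, $S\subseteq L_{m,n}$. If a member of $S$ is
undefined on one word, then it is undefined on both, and
\eqref{eq:primitive} is false on both. Otherwise, on either word, the
rightmost member of $S$ is the first $a$ satisfying all the lower bounds.
Thus \eqref{eq:primitive} is equivalent to
\begin{equation}\label{eq:eliminated}
  \bigwedge_{s\in S}\ \bigwedge_j\ s\prec'_j t_j.
\end{equation}
A conjunct with $t_j=x$ is an $(m,n)$-bound. Every other conjunct compares the
members of an $(m,n)$-pair, by \eqref{eq:pairs} if $s$ ends with $\rr$ and by
\eqref{eq:LU} if $s=r_i$. It has the same truth value on $u$ and $v$, and we
replace it by that value.
\end{proof}

This completes the proof of Theorem~\ref{thm:structure}.

\section{Alternation Hierarchy for $\FO[<]$}\label{sec:hierarchy}

Our example words are a variant of those in \cite{WI09}, built around the same
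pair of factors as the identities in \cite{S11,KS12}. Write $\overline w$ for
the reversal of $w$. For $n\ge1$ and $m\ge1$ let
\begin{align*}
  u_{0,n}&=(a_0a_1)^n, & u_{m,n}&=\overline{u_{m-1,n}}\,(a_m\cdots a_1a_0)^n,\\
  v_{0,n}&=(a_1a_0)^n, & v_{m,n}&=\overline{v_{m-1,n}}\,(a_m\cdots a_1a_0)^n.
\end{align*}
We call the reversed factor the \emph{head} and the rest the \emph{tail}. The
$2n$ positions that come from $u_{0,n}$ or $v_{0,n}$ form the \emph{core}.
Outside the core the two words agree. A sentence \emph{separates} two
languages if it is true throughout one and false throughout the other.

\begin{lem}\label{lem:separate}
For $m\ge1$, some $\FO_{m+1}[<]$ sentence separates $\{u_{m,n}\mid n\ge1\}$
and $\{v_{m,n}\mid n\ge1\}$.
\end{lem}

\begin{proof}
Let $\overline r$ be the ranker $r$ with every direction flipped. Put
$r_1=\rr_{a_1}$ and $t_1=\rr_{a_0}$, and for $m\ge2$ put
$r_m=\rr_{a_m}\overline{r_{m-1}}$ and $t_m=\rr_{a_m}\overline{t_{m-1}}$. We have
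$r_1<t_1$ on $u_{1,n}$ and $t_1<r_1$ on $v_{1,n}$. For $m\ge2$, the instruction
$\rr_{a_m}$ lands just after the head, and the rest of each run mirrors the
run at level $m-1$. So $r_m$ and $t_m$ occur in one order on all $u_{m,n}$ and
in the other order on all $v_{m,n}$. They form an $(m+1,m+1)$-pair, and
\eqref{eq:compare} is the required sentence.
\end{proof}

\begin{lem}\label{lem:agree}
For $m,n\ge1$ we have $u_{m,n}\sim_{m,n}v_{m,n}$.
\end{lem}

\begin{proof}
We first show that if a ranker $r$ of length at most $n$ ends in the core of
$u_{m,n}$ or $v_{m,n}$, then its directions contain the alternating subsequence
$\rr\rl\rr\cdots$ of length $m$. This is trivial for $m=0$. For $m\ge1$, take
the longest suffix $r'$ of $r$ all of whose instructions land in the head. Run
on the head alone, $r'$ visits the same positions. By induction and reversal,
it contains $\rl\rr\cdots$ of length $m-1$. But $n$ leftward steps from the
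right end cannot leave the tail. So $r$ has a $\rr$ no later than the first
instruction of $r'$, which proves the claim.

Now run $r\in R^\star_{m,n}$ on both words. The runs coincide unless they enter
the core, which they do at the same step. By the claim, this step belongs to
the $m$th block of $r$, whose direction depends only on $m$. From then on,
both runs stay in the core as long as the instructions ask for $a_0$ or $a_1$,
since the core consists of $n$ factors containing both letters. On any other
letter, both runs fail, or both leave the core for good at the same position.

Thus $r$ is undefined on both words, or has the same value outside the core on
both, or ends in the core on both. Two rankers can change order only if both
are of the last kind. They then have $m$ blocks and the same final direction,
so they do not form an $(m,n)$-pair.
\end{proof}

\begin{thm}[alternation hierarchy for {$\FO[<]$}; Weis and Immerman]
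\label{thm:hierarchy}
For each $m\ge0$, there are two languages over $m+1$ letters that are
separated by an $\FO_{m+1}[<]$ sentence and by no $\FO_m[<]$ sentence.
\end{thm}

\begin{proof}
For $m=0$ take $\{a_0\}$, $\{\varepsilon\}$ and $\exists x\,(x=x)$. For $m\ge1$
combine Lemmas~\ref{lem:separate} and~\ref{lem:agree} with
Theorem~\ref{thm:structure}.
\end{proof}

\section{Structure Theorem and Alternation Hierarchy for $\FO[<,\suc]$}
\label{sec:suc}

We now allow the successor predicate in formulas. Let $\sucord(i,j)$ be $i-j$
truncated to $[-2,2]$, and let $D=\{-1,0,1,2\}$. Knowing $\sucord(i,j)$ amounts
to knowing which of the inequalities $i+d\le j$ with $d\in D$ hold. Each of
these is expressible without quantifiers, and its negation $j+(1-d)\le i$ has
the same form.

A \emph{window} is a triple $p=(\alpha,a,\gamma)\in A^*\times A\times A^*$, with
\emph{radius} $\max(|\alpha|,|\gamma|)$. The \emph{test} $p(i)$ says that
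$\alpha a\gamma$ occurs with the displayed $a$ at position $i$. A test of radius
$k$ is expressible in $\Sigma_{1,k}$, by walking along successors to each side.

\begin{defi}[offset ranker]
For $d\in D$, the instruction $\rr_p^d$ moves from $q$ to the least $i\ge q+d$
with $p(i)$, and $\rl_p^d$ moves to the greatest $i\le q-d$ with $p(i)$. An
\emph{offset ranker} is a nonempty sequence of these instructions, the first
having offset $d=1$, and is run as before. The empty sequence has \emph{depth}
$0$. Appending an instruction of radius $k$ to a sequence of depth $n$ gives
depth $1+\max(n,k)$.
\end{defi}

The successor-rankers of \cite{WI09} are the offset rankers whose offsets are
all $1$ and whose depth equals their length. These do not suffice for an exact
theorem.

\begin{exa}
Let $w$ be $a^4$ or $a^5$. A successor-ranker of length $1$ has the value $1$
or $|w|$. One of length $2$ has the value $2$ if its directions are $\rr\rr$,
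has the value $|w|-1$ if they are $\rl\rl$, and is undefined otherwise. Each of
these positions has the same $\sucord$ with $1$, and with $|w|$, in both words.
So condition (i) of \cite[Theorems~5.4 and~5.5]{WI09} holds for $n=2$. Yet the
$\Sigma_{1,2}$ sentence
\[
  \exists x\,\bigl(\exists y\,(y+2\le x)\land\exists y\,(x+2\le y)\bigr)
\]
is true on $a^5$ and false on $a^4$.
\end{exa}

For offset rankers, define $R^\star_{m,n}$, $L_{m,n}$, $U_{m,n}$ and
$(m,n)$-pairs as in Section~\ref{sec:structure}, with depth in place of
length. The $(m,n)$-bounds are now $r+d\le z$ for $r\in L_{m,n}$, and
$z+d\le r$ for $r\in U_{m,n}$, where $d\in D$. Equation~\eqref{eq:extend} holds
for appended instructions of radius less than $n$.

\begin{thm}[structure of {$\FO_{m,n}[<,\suc]$}]\label{thm:suc}
For words $u,v$ and integers $m,n\ge1$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The same offset rankers of $R^\star_{m,n}$ are defined on $u$ and on $v$,
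  and $\sucord(r(u),t(u))=\sucord(r(v),t(v))$ for each $(m,n)$-pair of defined
  offset rankers.
\item $u$ and $v$ satisfy the same $\FO_{m,n}[<,\suc]$ sentences.
\end{enumerate}
\end{thm}

\begin{proof}
For $r=s\rr_p^d$ and $e\in D$ put
\begin{gather*}
  \theta_r(y)=p(y)\land[s+d\le y],\qquad
  [r+e\le x]=\exists y\,(\theta_r(y)\land y+e\le x),\\
  [x+e\le r]=\neg[r+(1-e)\le x],
\end{gather*}
omitting $[s+d\le y]$ if $s$ is empty, and symmetrically for $\rl$. The
induction of Lemma~\ref{lem:express} applies to these formulas. Now (ii)
implies (i) as before, by the sentences $\exists y\,\theta_r(y)$ and
$\exists y\,(\theta_r(y)\land[y+e\le t])$.

For the converse we prove Theorem~\ref{thm:qe} under the present condition
(i), allowing tests of radius at most $n$ in the positive combination as well.

In (S2) we must also negate a test. A test fails at $z$ iff a different window
of the same shape occurs there, or the window overhangs an end of the word.
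Overhanging on the left means $z\le k$, where $1\le k=|\alpha|\le n$. This is
the conjunction of $z\le r$ over all defined rankers
$r=\rr_{c_1}\cdots\rr_{c_k}$ with $c_1,\dots,c_k\in A$. These are
$(m,n)$-bounds because $m\ge2$. The right end is symmetric.

In (S3) we split on the letter at $y$ and, if $x$ is free, on $\sucord(y,x)$.
The letter and the tests at $y$ are contradictory, or merge into one test
$p(y)$ of radius less than $n$. Given $p(y)$, we have
\begin{equation}\label{eq:round}
  r+d\le y\iff r\rr_p^d\le y,\qquad y+d\le t\iff y\le t\rl_p^d,
\end{equation}
where an inequality with an undefined ranker is false. For $(m,n-1)$-bounds on
the left, the new rankers lie in $L_{m,n}$ and $U_{m,n}$, respectively, so each
is defined on both words or on neither.

If $y=x+e$ with $|e|\le1$, apply \eqref{eq:round} and substitute $x+e$ for $y$.
This gives $(m,n)$-bounds on $x$ together with $p(x+e)$, which is a
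disjunction of tests at $x$ of radius at most $n$. If $y+2\le x$, or if $x$ is
not free, let $S$ consist of $\rr_p^1$ and the rankers $r\rr_p^d$ from the lower
bounds. As in \eqref{eq:eliminated}, a witness exists iff all members of $S$
are defined and satisfy all upper constraints on $y$. Each $s\in S$ ends with
$\rr$, so each resulting inequality is an $(m,n)$-bound on $x$ or compares an
$(m,n)$-pair. The case $x+2\le y$ is the mirror image.
\end{proof}

For the hierarchy we pad with a new letter $b$, as in \cite{WI09}. Given $n$,
let $N=8n$ and
\[
  h_n(w)=b^{N-1}w_1\,b^{N-1}w_2\cdots b^{N-1}w_{|w|}\,b^{N-1},
\]
so that $w_i$ stands at position $Ni$. Below, $\sim$ keeps its meaning from
Section~\ref{sec:structure}.

\begin{lem}[padding]\label{lem:pad}
If $u\sim_{m,n+1}v$, then $h_n(u)$ and $h_n(v)$ satisfy the same
$\FO_{m,n}[<,\suc]$ sentences.
\end{lem}

\begin{proof}
Let $r$ be an offset ranker of depth at most $n$ and length $k$. We claim that
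$r$ is undefined on every $h_n(w)$, or else
\[
  r(h_n(w))=N\hat r(w)+e\qquad\text{for all }w,
\]
with both sides defined or neither. Here $e$ is a constant with $|e|\le n+2k$.
The term $\hat r$ is an end marker, with value $0$ or $|w|+1$, or an ordinary
ranker whose directions form a subsequence of those of $r$.

The run starts at an end marker with $e=0$. By symmetry, consider a step
$\rr_p^d$ from $Nq+e$, where $q=\hat r(w)$ and $|e+d|\le3n$. If $p$ contains two
occurrences of letters other than $b$, the step always fails. If $p$ contains
only $b$'s, the step stops between $Nq+e+d$ and $Nq+\max(e+d,n)$, or fails at
the right end. Its outcome relative to $Nq$ depends only on $p$, $e+d$ and
$\hat r$, so we keep $\hat r$.

Otherwise $p$ has exactly one letter $a\ne b$. It occurs at the positions
$Ni+c$ with $w_i=a$, for a constant $c$ with $|c|<n$. Those with $i<q$ are too
far left, and those with $i>q$ are all eligible. Whether $i=q$ gives an
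eligible occurrence depends only on $p$, $e+d$ and $\hat r$. If it does, we
keep $\hat r$. If not, we replace $\hat r$ by $\hat r\rr_a$, which means $\rr_a$
at the left marker and failure at the right marker. The new constant is $c$.
This proves the claim.

It follows that $h_n(u)$ and $h_n(v)$ agree on definedness in $R^\star_{m,n}$.
Let $(r,t)$ be a defined $(m,n)$-pair, say with $r\in L_{m,n}$ and
$t\in U_{m,n}$. Deleting instructions creates no blocks, so by
\eqref{eq:extend} we have $\hat r\in L_{m,n}$ and $\hat t\in U_{m,n}$, end
markers aside. By \eqref{eq:LU}, $\hat r$ and $\hat t$ have the same order on
$u$ and $v$; for end markers this is trivial. The two constants differ by at
most $6n\le N-2$, so this order and the constants determine $\sucord(r,t)$.
Theorem~\ref{thm:suc} now applies.
\end{proof}

\begin{thm}[alternation hierarchy for {$\FO[<,\suc]$}; Weis and Immerman]
For each $m\ge0$, there are two languages that are separated by an
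$\FO_{m+1}[<]$ sentence and by no $\FO_m[<,\suc]$ sentence.
\end{thm}

\begin{proof}
The case $m=0$ is as before. For $m\ge1$ take $\{h_n(u_{m,n+1})\mid n\ge1\}$ and
$\{h_n(v_{m,n+1})\mid n\ge1\}$. Padding does not change the order of $r_m$ and
$t_m$, so the sentence of Lemma~\ref{lem:separate} separates these languages.
By Lemmas~\ref{lem:agree} and~\ref{lem:pad}, no $\FO_m[<,\suc]$ sentence does.
\end{proof}

The dissertations \cite{W11,L14} also study these fragments. We have not been
able to compare their treatments with ours, and we claim no priority for the
correction in this section.

\section{Conclusion}

The structure theorem comes down to one fact: an interval contains an $a$
exactly when the first $a$ past its left end comes before its right end. Read
in one direction, this gives a formula for each comparison of rankers. Read in
the other, it removes a quantifier. The same elimination applies when
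successor is present, and shows which rankers the theorem then requires.

\end{document}
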